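# Periodicity of monadic spectra by a single descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah proved two theorems on the spectrum of a monadic second order sentence. If the sentence is weakly $k$-decomposable, the ratio of successive members of the spectrum tends to $1$. Within a class built recursively by sums, the spectrum is eventually periodic. We derive both from one short pigeonhole argument. It gives eventual periodicity in the first case too, which answers a question in Shelah's paper.

## Introduction

This note returns to [Sh04], which has two main results. Write $\mathrm{Sp}(\psi)$ for the set of sizes of finite models of a monadic sentence $\psi$.

- **(A)** [Sh04, 1.2, 1.3] If $\psi$ is weakly $k$-decomposable and $\alpha>0$, then for every large enough $n\in\mathrm{Sp}(\psi)$ there is a member of $\mathrm{Sp}(\psi)$ strictly between $n$ and $(1+\alpha)n$.
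- **(B)** [Sh04, 2.3, 2.7(f)] The spectrum of $\psi$ within the recursively built class $\mathfrak K_{\tau,k}$ is eventually periodic.

In §1 we prove that the spectrum in (A) is eventually periodic, as asked in [Sh04, 2.1]. Then (A) is immediate. We allow decompositions by general sums, an extension of (A) mentioned in [Sh04] without proof. In §2 we deduce (B) in a few lines and show that the spectrum there can be computed.

The proof of (A) in [Sh04] passes repeatedly from $\alpha$ to $\alpha/2$, using new sentences in ever larger vocabularies. The proof of (B) is separate, and cuts and pastes labelled derivation trees. Here we attach to a model $A$ the set $D(A)$ of amounts by which its size can be changed without changing its monadic theory of a fixed depth. If $A$ is a summand of $B$, then $D(A)\subseteq D(B)$. If the two have the same theory and $A$ is smaller, this inclusion already says that the set of sizes of models with that theory is closed under adding $\|B\|-\|A\|$. This replaces both the induction on $\alpha$ and the surgery on trees.

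Gurevich and Shelah [GS03] proved eventual periodicity for one unary function. Fischer and Makowsky [FM04] proved it for classes of bounded width, also with counting quantifiers; see [DS06] for the relation of their theorem to (B). Bell, Burris and Yeats [BBY09] reproved the theorem of [GS03] by systems of equations between sets of numbers, and inclusions $S+d\subseteq S$ appear there as well.

Three ideas below are borrowed. Claim 1.4 is a version of the classical addition theorem ([FV59], [Sh75]); we include its proof. Looking for a repeated type along a chain is the pumping idea familiar from context-free languages [Pa66]. Replacing one side of a separation by a small equivalent, and keeping the side with at most half of the distinguished elements, are devices of the "recursive understanding" method for graph algorithms; the closest use is in [LRSZ18]. I have not found Claim 1.7 in the literature.

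**0.1 Notation.**

1) $\tau$ is a finite relational vocabulary and all models are finite. A model and its universe are denoted by the same letter, and $\|A\|$ is its number of elements.

2) A *marked model* is a pair $A=(M,\bar a)$, where $M$ is a $\tau$-model and $\bar a$ is a finite sequence of its elements, the *marks*. The sequence may be empty or have repetitions. Marks are treated as individual constants, in particular in quantifier free types.

3) $S\subseteq\mathbb N$ is *eventually periodic* if for some $p>0$ we have $x\in S\Leftrightarrow x+p\in S$ for all large $x$. It suffices to check the implication $\Rightarrow$, since then $S$ contains either finitely many or almost all members of each residue class modulo $p$.

## §1 Weak decomposability gives periodicity

**1.1 Context.** Fix $q\ge1$, at least the arity of every predicate of $\tau$ and the quantifier depth of the sentence under discussion. Write $A\equiv A'$ if the marked models $A,A'$ have the same number of marks and satisfy the same monadic sentences of quantifier depth $\le q$. We use two textbook facts [Li04, Ch. 7].

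(a) For each $r$, the number of $\equiv$-classes of models with at most $r$ marks is finite, with a bound computable from $\tau,q,r$.

(b) $A\equiv A'$ iff Duplicator wins the following $q$-round game. In each round Spoiler chooses an element or a subset of one model, and Duplicator answers in kind in the other. She wins if the marks and the chosen objects satisfy the same atomic formulas on the two sides.

**1.2 Definition.** Let $A_1,A_2$ be marked models such that every common element is marked in both.

1) The *pattern* of a tuple $\bar y$ from $A_1\cup A_2$ records, for $\ell=1,2$, the set of places $i$ with $y_i\in A_\ell$ and the quantifier free type in $A_\ell$ of the subtuple in those places.

2) A marked model $B$ is a *sum* of $A_1$ and $A_2$ if:

- (a) its universe is obtained from $A_1\cup A_2$ by removing some (possibly none) of the marks of $A_1,A_2$;
- (b) each mark of $B$ is a mark of $A_1$ or of $A_2$;
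- (c) for each $R\in\tau$ there is a set $\Pi_R$ of patterns of tuples of the arity of $R$, such that a tuple from $B$ is in $R^B$ iff its pattern is in $\Pi_R$.

3) A *scheme* $\mathbf s$ for this sum records the numbers of marks of $A_1,A_2$, all equalities among these marks, the indices of the removed ones, the sequence of indices giving the marks of $B$, and the sets $\Pi_R$. We write $B=A_1+_{\mathbf s}A_2$. The scheme applies equally to any other pair as above with the same numbers of marks and the same equalities among them.

**1.3 Definition.** Let $\psi$ be a monadic $\tau$-sentence.

1) (Shelah) $\psi$ is *weakly $k$-decomposable* if, for every $m$, every large enough model $M$ of $\psi$ has submodels $M_1,M_2$ of size $\ge m$ such that $M=M_1\cup M_2$, $|M_1\cap M_2|\le k$, and $R^M=R^{M_1}\cup R^{M_2}$ for all $R\in\tau$.

2) $\psi$ is *$k$-splittable* if, for every $m$, every large enough model of $\psi$ is a sum of two marked models, each with at least $m$ elements and at most $k$ marks.

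The first condition implies the second: mark $M_1\cap M_2$ in both submodels and remove nothing.

**1.4 Claim.** *Let $B=A_1+_{\mathbf s}A_2$ and $A_2'\equiv A_2$. Rename the elements of $A_2'$ so that its sequence of marks is that of $A_2$ and its other elements lie outside $A_1\cup A_2$. Then $B'=A_1+_{\mathbf s}A_2'$ satisfies*
$$B'\equiv B\qquad\text{and}\qquad \|B'\|-\|B\|=\|A_2'\|-\|A_2\|.$$
*The same holds for replacing the first summand.*

*Proof.* The renaming is possible because equalities between marks are atomic sentences. The universe of $B'$ comes from that of $B$ by trading the unmarked elements of $A_2$ for those of $A_2'$. This gives the equation.

In the game on $B,B'$, Duplicator consults a winning strategy for $A_2,A_2'$. That strategy must answer a mark by itself, an unmarked element by an unmarked one, and a set by a set containing the same marks. She answers elements of $A_2$ or $A_2'$ by the strategy, and any other element by itself. She answers $U\subseteq B$ by $(U\setminus A_2)\cup V$, where $V$ is the strategy's answer to $U\cap A_2$. Subsets of $B'$ are treated symmetrically.

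At the end, corresponding marks and chosen elements belong to corresponding chosen sets, and corresponding tuples of them have the same pattern. Patterns determine equalities and, through $\mathbf s$, all the relations. So she wins. $\square_{1.4}$

**1.5 Definition.** Let $\mathfrak K$ be a class of marked models. For $A\in\mathfrak K$ put
$$S(A)=\{\|A'\|:A'\in\mathfrak K,\ A'\equiv A\},\qquad D(A)=S(A)-\|A\|\subseteq\mathbb Z .$$
For $A,B\in\mathfrak K$, write $A\prec B$ if $\|A\|<\|B\|$ and $D(A)\subseteq D(B)$. This relation is transitive.

**1.6 Claim.** *Assume that the members of $\mathfrak K$ have a bounded number of marks, and that*

$\circledast$ *for every $m$, every large enough $B\in\mathfrak K$ has some $A\prec B$ with $\|A\|\ge m$.*

*Then there is $p>0$ such that $p\in D(B)$ for every large enough $B\in\mathfrak K$. Hence the sizes of the models in any union of $\equiv$-classes of $\mathfrak K$ form an eventually periodic set.*

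*Proof.* Call an $\equiv$-class $t$ of $\mathfrak K$ *repeating* if it has members $A\prec A'$. Fix one such pair and put $d_t=\|A'\|-\|A\|>0$. With $S=S(A)=S(A')$, the inclusion $D(A)\subseteq D(A')$ reads
$$S+d_t\subseteq S.$$
Let $p$ be the product of the finitely many numbers $d_t$. Then $p\in D(C)$ for every member $C$ of a repeating class.

Let $N$ be the number of $\equiv$-classes of $\mathfrak K$. By $N$ applications of $\circledast$, every large enough $B$ starts a chain $B=B_0\succ B_1\succ\dots\succ B_N$. Two of its terms are equivalent, so some $B_i$ lies in a repeating class. Therefore $p\in D(B_i)\subseteq D(B)$. The last assertion follows by 0.1(3). $\square_{1.6}$

**1.7 Claim.** *If $\psi$ is weakly $k$-decomposable, or just $k$-splittable, then $\mathrm{Sp}(\psi)$ is eventually periodic.*

*Proof.* By 1.1(a), choose $c$ such that every model with at most $k$ marks is equivalent to one with at most $c$ elements. Let
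$$\mathfrak K=\{(M,\bar a): M\models\psi \text{ and } \bar a \text{ has length}\le 2c\}.$$
This class is closed under $\equiv$, and its set of sizes is $\mathrm{Sp}(\psi)$. So it suffices to verify $\circledast$.

Given $m$, let $B=(M,\bar a)\in\mathfrak K$ be so large that $M=A_1+_{\mathbf s}A_2$, where each summand has at most $k$ marks and more than $m+k+c$ elements. One summand contains at least half of the entries of $\bar a$. So by symmetry we may assume that at most $c$ entries lie outside $A_2$.

Take $C\equiv A_2$ with $\|C\|\le c$, renamed as in 1.4, and put $M'=A_1+_{\mathbf s}C$. By 1.4, $M'\models\psi$. The universe of $M'$ is the disjoint union of $M\setminus A_2$ and $M'\cap C$. Define two marked models:

- $A$ is $M'$, marked by all elements of $M'\cap C$ and by the entries of $\bar a$ outside $A_2$;
- $E$ is $A_2$, with the entries of $\bar a$ inside $A_2$ appended to its marks.

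$(*)_1$ $A\in\mathfrak K$ and $m\le\|A\|<\|B\|$.

[Why? $A$ has at most $c+c$ marks, and $\|A_1\|-k\le\|A\|=\|B\|-\|A_2\|+\|C\|$.]

$(*)_2$ $B$ is a sum of $A$ and $E$.

[Why? A common element of $A$ and $E$ is a mark of $A_2$ lying in $M'\cap C$, so it is marked in both. We have $M\subseteq A\cup E$, and every other element of $A\cup E$ is in $M'\cap C$ or is a mark of $A_2$. This gives clause (a) of 1.2(2). Clause (b) holds by construction.

For clause (c), consider the quantifier free types realized in $A_2$ by tuples of length $\le q$. As $C\equiv A_2$, we can fix a realization in $C$ of each of them. Let $R\in\tau$ and let $\bar y$ be a tuple from $M$ of the arity of $R$. Form $\bar y^*$ by replacing the subtuple lying in $A_2$ with the fixed realization of its type. This keeps the marks of $A_2$, and sends its unmarked elements to unmarked elements of $C$. So $\bar y^*$ lies in $M'$, and its pattern for $(A_1,C)$ is the pattern of $\bar y$ for $(A_1,A_2)$. Hence
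$$\bar y\in R^M\iff\bar y^*\in R^{M'}.$$
The entries of $\bar y$ outside $A_2$ are unchanged and lie in $A$. The other entries of $\bar y^*$ are marks of $A$, and the $E$-part of the pattern of $\bar y$ tells which marks they are. So the right side is decided by the pattern of $\bar y$ for $(A,E)$.]

By $(*)_2$ and 1.4, for each $A'\equiv A$ there is $B'\equiv B$ with $\|B'\|-\|B\|=\|A'\|-\|A\|$. Since $B'\in\mathfrak K$, we get $D(A)\subseteq D(B)$. Together with $(*)_1$ this proves $\circledast$. $\square_{1.7}$

**1.8 Conclusion.** *Statement (A) holds, even for $k$-splittable sentences. In fact, the gaps between successive members of $\mathrm{Sp}(\psi)$ are bounded.*

*Proof.* Let $p$ be a period given by 1.7. For every large enough $n\in\mathrm{Sp}(\psi)$ we have $n+p\in\mathrm{Sp}(\psi)$ and $n<n+p<(1+\alpha)n$. $\square_{1.8}$

## §2 What Claim 1.6 gives for recursively built classes

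**2.1 Definition.** Fix $k$. Let $\mathfrak P$ be a class of marked models, each with at most $k$ elements and at most $k$ marks. Let $\mathfrak S$ be a set of schemes whose summands and results have at most $k$ marks. Then $\mathfrak K(\mathfrak P,\mathfrak S)$ is the least class which includes $\mathfrak P$ and is closed under isomorphism and under the operations $+_{\mathbf s}$, $\mathbf s\in\mathfrak S$, wherever they are defined.

Note that $\mathfrak S$ is finite and $\mathfrak P$ is finite up to isomorphism.

**2.2 Discussion.** The class $\mathfrak K_{\tau,k}$ of [Sh04, 2.2] has this form. Take $\mathfrak P$ as large as allowed. Take for $\mathfrak S$ all schemes within the bound on marks in which membership of a pattern in $\Pi_R$ depends only on:

- the places lying in each summand;
- the equalities among entries and between entries and marks;
- the quantifier free $\tau$-types of the two subtuples.

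Also, each condition "$\mathrm{Th}^n(M,\bar a)=t$" of [Sh04, 2.7(f)] is expressed by a monadic sentence with constants for the marks. So the next claim includes (B).

**2.3 Claim.** *Let $\mathfrak K=\mathfrak K(\mathfrak P,\mathfrak S)$, and let $\psi$ be a monadic sentence about models with $j$ marks. Then*
$$\mathrm{Sp}_{\mathfrak K}(\psi)=\{\|B\|:B\in\mathfrak K\text{ has $j$ marks and }B\models\psi\}$$
*is eventually periodic.*

*Proof.* By 1.6 it suffices to show:

$(*)$ if $B\in\mathfrak K$ and $\|B\|>k$, then there is $A\prec B$ with $\|A\|\ge\|B\|/2$.

Follow a construction of $B$ backwards, always passing to a summand of maximal size. At each step the size is at least half of what it was. By 1.4 and the closure properties of $\mathfrak K$, the set $D$ of the summand is included in that of the sum. The initial models have at most $k$ elements, so we reach a model smaller than $B$. The first such model is the required $A$. $\square_{2.3}$

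Since [Sh04, 2.7] is also concerned with computability, we add the effective version.

**2.4 Observation.** *From $\tau,k,\mathfrak P,\mathfrak S,j,\psi$ one can compute $\mathrm{Sp}_{\mathfrak K}(\psi)$, as the union of a finite set and finitely many arithmetic progressions.*

*Proof.* Let $N$ be the bound of 1.1(a) for $r=k$. Put $h=2^N(k+1)$ and $p=(2h)!$.

$(*)_1$ If $B\in\mathfrak K$ and $\|B\|\ge h$, then $p\in D(B)$.

[Why? Iterating $(*)$, possibly zero times, we reach a model $B_0$ with $h\le\|B_0\|<2h$. We can continue to a chain $B_0\succ\dots\succ B_N$. Two of its terms are equivalent, and the difference of their sizes divides $p$. Conclude as in 1.6.]

$(*)_2$ Given a monadic sentence $\chi$ about models with $j$ marks, we can compute the set of residues modulo $p$ of members of $\mathrm{Sp}_{\mathfrak K}(\chi)$.

[Why? For this step only, increase $q$ to at least the depth of $\chi$, keeping $p$ fixed. Call two models *alike* if they are equivalent and their sizes are congruent modulo $p$. By 1.1, this relation is decidable and has finitely many classes on $\mathfrak K$. Start with a list of $\mathfrak P$ up to isomorphism. Whenever some $\mathfrak S$-sum of copies of listed models is alike to no listed model, add it. The process stops. By 1.4 and induction on constructions, every member of $\mathfrak K$ is then alike to a listed one. Now test $\chi$ on the list.]

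Applying $(*)_2$ to "$\psi$ and there are exactly $x$ elements" decides whether $x\in\mathrm{Sp}_{\mathfrak K}(\psi)$. Applying it to "$\psi$ and there are at least $h$ elements" tells which residue classes contain a member $x\ge h$ of the spectrum. In each such class, search for the least such $x$. By $(*)_1$, the spectrum consists of its members below $h$ and the resulting progressions $x+p\mathbb N$. $\square_{2.4}$
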